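\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Hydrodynamics for SSEP with slow boundary dynamics by direct comparison]
{Hydrodynamics for SSEP with non-reversible slow boundary dynamics:
a proof by direct comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the hydrodynamic limit of Erignoux, Gon\c calves and
Nahum for the SSEP whose reservoirs act at rate $N^{-\theta}$, $\theta\geq1$,
on $K$ sites at each end of the system. The limit is the heat equation, with
non-linear Robin conditions if $\theta=1$ and Neumann conditions if $\theta>1$.
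We apply Gronwall's inequality to a Fej\'er-weighted quadratic distance between
the configuration and the solution. Only the one-time laws of the process are
involved, so the proof needs no tightness, no analysis of limit points, no
Feynman--Kac formula and no correlation estimates. It also needs no monotonicity
of the boundary rates. Fick's law and the hydrostatic limit are obtained as
consequences.
\end{abstract}

\maketitle

\section{Introduction}

An open particle system exchanges mass with its surroundings through a few
microscopic sites, and one would like to know which boundary conditions this
exchange produces at the macroscopic scale. For the symmetric simple exclusion
process (SSEP) on $\{1,\dots,N-1\}$, with reservoirs of strength $N^{-\theta}$
attached to the two end sites, Baldasso, Menezes, Neumann and Souza \cite{BMNS}
found Dirichlet, linear Robin or Neumann conditions, according as
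$0\leq\theta<1$, $\theta=1$ or $\theta>1$.

Non-linear conditions appear when the reservoirs act on a window of $K\geq2$
sites. De Masi, Presutti, Tsagkarogiannis and Vares \cite{DPTV1,DPTV2} introduced
such a model and derived its hydrodynamic limit from bounds on correlation
functions of all orders. Erignoux, Gon\c calves and Nahum \cite{EGN} allowed both
reservoirs to create and remove particles, and gave a simpler proof for
$\theta\geq1$ by the entropy method of \cite{GPV}. They treated $\theta<1$ by
other means in \cite{EGN2}. More general non-reversible boundary rates were later
considered by Landim, Mangi and Salvador \cite{LMS}, who also proved a large
deviation principle. The fluctuations of the model of \cite{DPTV1} are studied in
\cite{BGT}, where the hydrodynamic limit is taken from \cite{DPTV1,EGN}.

The proof in \cite{EGN} has five parts: tightness in the Skorohod space,
replacement lemmas, an energy estimate, the identification of limit points, and
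uniqueness of weak solutions. The second and third rest on the entropy inequality
and the Feynman--Kac formula. The fifth uses a backward parabolic problem and
requires monotone rates. The central difficulty is that the boundary flux is a
non-linear function of a few occupation variables, with no spatial average to make
it concentrate. For this reason it is replaced, along trajectories, inside a time
integral.

In this article we reprove the main theorem of \cite{EGN} without working on
trajectories. We differentiate in time the expectation of
\[
\Phi_t=\sum_{k=0}^{M-1}\Big(1-\frac kM\Big)z_k^2,
\]
where $z_k$ is the difference between the $k$-th cosine coefficients of the
configuration and of the solution. The bulk dynamics dissipates $\Phi_t$. The
boundary dynamics contributes the flux multiplied by a macroscopic quantity, and
only the \emph{mean} of this product at a \emph{fixed time} is needed. With the
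weights $1-k/M$, that quantity is, up to a constant, the average of the
configuration against a probability distribution, the Fej\'er kernel. We exchange
the $K$ boundary sites with $K$ independent sites drawn from this distribution.
This changes the law of the configuration very little, and it turns the flux into
the desired polynomial of the average, for all $K$ at once. Gronwall's inequality
then ends the proof. Apart from elementary Fourier analysis, we use only Pinsker's
inequality and the contraction principle.

The ingredients have precedents. Differentiating a quadratic distance to the
solution is the idea of the $H^{-1}$ method of Chang and Yau \cite{CY}, see also
\cite{FS,Jara}, and of the two-scale method of \cite{GOVW}.
Lemma~\ref{lem:entropy} is the entropy production bound of \cite{GPV}, written in
total variation; see \cite{ELS} for its use in open systems.
Lemma~\ref{lem:replacement} combines the path argument of the two-blocks estimate
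\cite[Chapter 5]{KL} with the sampling argument behind the finite de Finetti
theorem \cite{DF}. Our construction of the solution is a Fourier version of the
integral equation of \cite{DPTV1}. What we believe to be new is the way they are
combined: a single kernel defines both the distance and the sampling, so that one
static estimate closes the argument.

Section~\ref{sec:model} contains the model and the statements. The hydrodynamic
limit is proved in Section~\ref{sec:hydro}, using three lemmas whose complete
proofs are in Appendices~\ref{app:replacement} and~\ref{app:pde}.
Sections~\ref{sec:fick} and~\ref{sec:static} are not needed for that proof. They
recover the two other theorems of \cite{EGN}, Fick's law and the hydrostatic
limit.

\section{Model and results}\label{sec:model}

\subsection{The microscopic model}

Fix an integer $K\geq1$, a real number $\theta\geq1$, and vectors
$\alpha,\beta,\gamma,\delta\in[0,\infty)^K$. For $N>2K$, put $n=N-1$,
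$\Lambda_N=\{1,\dots,n\}$ and $\Omega_N=\{0,1\}^{\Lambda_N}$. The two ends of the
system are labelled by $j\in\{0,1\}$, and their windows are $I_0=\{1,\dots,K\}$
and $I_1=\{N-K,\dots,N-1\}$. Let
\[
(\mathcal L_Nf)(\eta)=\sum_{x=1}^{N-2}\big[f(\eta^{x,x+1})-f(\eta)\big]
+\frac1{N^\theta}\sum_{x\in I_0\cup I_1}c_x(\eta)\big[f(\eta^x)-f(\eta)\big].
\]
Here $\eta^{x,x+1}$ is $\eta$ with the values at $x$ and $x+1$ exchanged,
$\eta^x$ is $\eta$ with the value at $x$ flipped, and for $1\leq i\leq K$
\begin{align*}
c_i(\eta)&=\alpha_i(1-\eta(i))\prod_{l=1}^{i-1}\eta(l)
+\gamma_i\,\eta(i)\prod_{l=1}^{i-1}(1-\eta(l)),\\
c_{N-i}(\eta)&=\beta_i(1-\eta(N-i))\prod_{l=1}^{i-1}\eta(N-l)
+\delta_i\,\eta(N-i)\prod_{l=1}^{i-1}(1-\eta(N-l)).
\end{align*}
We write $(\eta_t)_{t\geq0}$ for the process with the accelerated generator
$N^2\mathcal L_N$. When it starts from $\mu_N$, its law is $\mathbb P_{\mu_N}$ and
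the law of $\eta_t$ is $\mu^N_t$. A flip at $x$ occurs at rate
$N\kappa_Nc_x(\eta)$, where
\[
\kappa_N=N^{1-\theta}\leq1,\qquad
\kappa:=\lim_{N\to\infty}\kappa_N=\mathbf 1_{\{\theta=1\}}.
\]
The microscopic flux into the system at the end $j$ is
\[
h_j(\eta)=\sum_{x\in I_j}c_x(\eta)(1-2\eta(x)),
\]
a function of the $K$ variables in $I_j$. Let $D_j(r)$ be its mean when these
variables are independent and Bernoulli with parameter $r\in[0,1]$. Then
$D_0=D_{\alpha,\gamma}$ and $D_1=D_{\beta,\delta}$, where
\[
D_{\alpha,\gamma}(r)=\sum_{i=1}^K
\big\{\alpha_i(1-r)r^{i-1}-\gamma_i\,r(1-r)^{i-1}\big\}.
\]
We set $D_j(r)=D_j(0)$ for $r<0$ and $D_j(r)=D_j(1)$ for $r>1$. The functions
$D_0,D_1$ are then bounded on $\mathbb R$, with a common Lipschitz constant $\ell$.

Fix a time horizon $T>0$. Constants denoted by $C$ depend only on $K$ and the
rates. The symbols $O(\cdot)$ and $o_N(1)$ refer to $N\to\infty$ with all other
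parameters fixed, and are uniform in $\eta\in\Omega_N$ and $t\in[0,T]$.

\subsection{Hydrodynamic equation and uniqueness}

Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2=L^2([0,1])$, and let
$\mathcal H^1$ be the Sobolev space with norm
$\|g\|_{\mathcal H^1}^2=\|g\|_{L^2}^2+\|\partial_ug\|_{L^2}^2$. Its elements,
taken in their continuous versions, satisfy
\begin{equation}\label{eq:sobolev}
\|g\|_\infty\leq2\|g\|_{\mathcal H^1},\qquad
|g(u)-g(v)|\leq\|g\|_{\mathcal H^1}|u-v|^{1/2}.
\end{equation}
Given a measurable $f_0:[0,1]\to[0,1]$, consider the problem
\begin{equation}\label{eq:pde}
\begin{cases}
\partial_t\rho_t(u)=\partial_u^2\rho_t(u),\\
\partial_u\rho_t(0)=-\kappa D_0(\rho_t(0)),\qquad
\partial_u\rho_t(1)=\kappa D_1(\rho_t(1)),\\
\rho_0=f_0.
\end{cases}
\end{equation}
It is the Robin problem of \cite{EGN} if $\theta=1$ and the Neumann problem if
$\theta>1$.

\begin{definition}\label{def:weak}
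A map $\rho:[0,T]\to L^2$ is a weak solution of \eqref{eq:pde} if
$\rho\in L^2(0,T;\mathcal H^1)$ and, for all $t\in[0,T]$ and
$G\in C^{1,2}([0,T]\times[0,1])$,
\begin{equation}\label{eq:weak}
\langle\rho_t,G_t\rangle-\langle f_0,G_0\rangle
=\int_0^t\Big\{\langle\rho_s,\partial_sG_s\rangle
-\langle\partial_u\rho_s,\partial_uG_s\rangle
+\kappa\sum_{j=0,1}G_s(j)D_j(\rho_s(j))\Big\}ds.
\end{equation}
\end{definition}

This is the weak formulation of \cite{EGN} after one integration by parts in $u$.
There the bounds $0\leq\rho\leq1$ are part of the definition. Here they will be
part of the conclusion, so the extension of $D_j$ outside $[0,1]$ has no effect on
the result.

\begin{lem}\label{lem:pde}
The problem \eqref{eq:pde} has exactly one weak solution.
\end{lem}

The proof is in Appendix~\ref{app:pde}.

\subsection{Hydrodynamic limit}

The empirical measure of $\eta$ is
$\pi^N(\eta)=\frac1n\sum_{x\in\Lambda_N}\eta(x)\delta_{x/N}$. We put
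$\pi^N_t=\pi^N(\eta_t)$ and write $\langle\pi^N,G\rangle$ for the integral of $G$
against $\pi^N$. A sequence of probability measures $\mu_N$ on $\Omega_N$ is
\emph{associated} with a profile $f_0$ if, for every $G\in C([0,1])$,
$\langle\pi^N,G\rangle\to\langle f_0,G\rangle$ in $\mu_N$-probability.

\begin{thm}\label{thm:hydro}
Let $f_0:[0,1]\to[0,1]$ be measurable and let $(\mu_N)$ be associated with $f_0$.
Then the weak solution $\rho$ of \eqref{eq:pde} takes values in $[0,1]$ and, for
all $t\in[0,T]$, $G\in C([0,1])$ and $\varepsilon>0$,
\[
\lim_{N\to\infty}\mathbb P_{\mu_N}
\Big(\big|\langle\pi^N_t,G\rangle-\langle\rho_t,G\rangle\big|>\varepsilon\Big)=0.
\]
\end{thm}

\begin{rem}
This is \cite[Theorem 2.8]{EGN}, where for $\theta=1$ it is also assumed that
\begin{equation}\label{H0}\tag{H0}
\text{the sequences $\alpha$, $\beta$, $\gamma$ and $\delta$ are non-increasing.}
\end{equation}
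We do not assume this. The proof applies without change to any non-negative rates
$c_x$ that are fixed functions of the variables in the window containing $x$. For
such rates see also \cite{LMS}.
\end{rem}

\subsection{Empirical currents}

Let $J^N_t(x)$ be the net number of particles that have crossed from $x$ to $x+1$
by time $t$. Let $K^N_t(x)$ be the net number created at $x$ by time $t$, which is
zero outside the windows. Put
\[
\langle J^N_t,f\rangle=\frac1{N^2}\sum_{x=1}^{N-2}J^N_t(x)f(\tfrac xN),\qquad
\langle K^N_t,f\rangle=\frac1N\sum_{x\in\Lambda_N}K^N_t(x)f(\tfrac xN).
\]

\begin{thm}\label{thm:fick}
In the setting of Theorem~\ref{thm:hydro}, for all $t\in[0,T]$ and
$f\in C^1([0,1])$, the following limits hold in $\mathbb P_{\mu_N}$-probability:
\[
\langle J^N_t,f\rangle\to-\int_0^t\langle\partial_u\rho_s,f\rangle\,ds,\qquad
\langle K^N_t,f\rangle\to\kappa\sum_{j=0,1}f(j)\int_0^tD_j(\rho_s(j))\,ds.
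\]
\end{thm}

\subsection{Hydrostatic limit}

A stationary solution is a profile $\rho^*:[0,1]\to[0,1]$ such that
$\rho_t\equiv\rho^*$ is a weak solution of \eqref{eq:pde} with $f_0=\rho^*$.

\begin{thm}\label{thm:static}
Assume that $\alpha_1+\beta_1>0$ and $\gamma_1+\delta_1>0$. For each $N$, let
$\mu^{ss}_N$ be a stationary measure of the process.
\begin{enumerate}
\item If $\theta=1$ and \eqref{H0} holds, there is a unique stationary solution
$\rho^*$, and $(\mu^{ss}_N)$ is associated with it.
\item If $\theta>1$ and the sequences $\alpha+\beta$ and $\gamma+\delta$ are
non-increasing, then $D_0+D_1$ has a unique zero $m^*$ in $[0,1]$, and
$(\mu^{ss}_N)$ is associated with the constant profile $m^*$.
\end{enumerate}
\end{thm}

For $\theta=1$, \cite[Theorem 2.10]{EGN} requires in addition an ordering of
$\alpha_1,\beta_1,\gamma_1,\delta_1$, called (H2) there.

\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}

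\subsection{Heuristic argument}

The following formal computation is only a guide. If $\rho$ and $\tilde\rho$ solve
the equation and $v=\tilde\rho-\rho$, then
\[
\frac12\frac d{dt}\|v_t\|_{L^2}^2=-\|\partial_uv_t\|_{L^2}^2
+\kappa\sum_{j=0,1}v_t(j)\big[D_j(\tilde\rho_t(j))-D_j(\rho_t(j))\big].
\]
The boundary terms are at most $\ell\sum_jv_t(j)^2$, which a trace inequality
bounds by $\|\partial_uv_t\|_{L^2}^2+a\|v_t\|_{L^2}^2$ for some $a$. So Gronwall's
inequality controls $v$. We shall repeat this computation with the particle system
in place of $\tilde\rho$. The empirical measure has neither an $L^2$ norm nor
boundary values, and Fej\'er summation will supply both.

\subsection{Fourier coefficients and boundary averages}

Let $e_0=1$, $e_k(u)=\sqrt2\cos(k\pi u)$ for $k\geq1$, and $\lambda_k=k^2\pi^2$.
The $e_k$ form an orthonormal basis of $L^2$ and an orthogonal basis of
$\mathcal H^1$, with
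$\langle\partial_ug,\partial_ue_k\rangle=\lambda_k\langle g,e_k\rangle$ for
$g\in\mathcal H^1$. We fix once and for all $a>0$ so large that
\begin{equation}\label{eq:a}
2\ell S<1,\qquad\text{where}\quad S=\sum_{k\geq0}\frac2{a+\lambda_k}.
\end{equation}

Let $\rho$ be the weak solution and put $y_k(t)=\langle\rho_t,e_k\rangle$. Taking
$G=e_k$ in \eqref{eq:weak} shows that $y_k$ is absolutely continuous, with
\begin{equation}\label{eq:ode}
y_k'=-\lambda_ky_k+\kappa\sum_{j=0,1}e_k(j)D_j(\rho_t(j)),\qquad
y_k(0)=\langle f_0,e_k\rangle.
\end{equation}
The microscopic counterpart of $y_k$ is
\[
Y_k(\eta)=\frac1n\sum_{x\in\Lambda_N}e_k(u_x)\eta(x)
=\langle\pi^N(\eta),e_k\rangle+O(1/N),\qquad u_x=\frac{x-1/2}n.
\]
The points $u_x$ are chosen so that $e_k(u_0)=e_k(u_1)$ and
$e_k(u_{n+1})=e_k(u_n)$. A summation by parts therefore leaves no boundary terms,
and the exchange part of $N^2\mathcal L_N$ maps $Y_k$ to
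$-2N^2(1-\cos(k\pi/n))Y_k$. A flip at $x\in I_j$ changes $Y_k$ by
$(1-2\eta(x))e_k(u_x)/n$, and $e_k(u_x)=e_k(j)+O(1/N)$. Hence
\begin{equation}\label{eq:drift}
N^2\mathcal L_NY_k=-\lambda_kY_k+\kappa\sum_{j=0,1}e_k(j)h_j+o_N(1).
\end{equation}
Exchanges occur at total rate $O(N^3)$ and change $Y_k$ by $O(N^{-2})$. Flips
occur at total rate $O(N)$ and change it by $O(N^{-1})$. Summing the rates times
the squared increments gives
\begin{equation}\label{eq:noise}
N^2\mathcal L_NY_k^2-2Y_k\,N^2\mathcal L_NY_k=O(1/N).
\end{equation}

Now fix an integer $M\geq1$, take $N>M$, and put $w_k=1-k/M$. Sums over $k<M$
start at $k=0$. The Fej\'er kernel is
\[
F(u)=\sum_{k<M}w_ke_k(0)e_k(u)=\frac{\sin^2(M\pi u/2)}{M\sin^2(\pi u/2)},
\qquad u\in[0,1].
\]
It is a probability density on $[0,1]$, bounded by $\min\{M,1/(Mu^2)\}$. Splitting
the integral at $u=1/M$, we get
\begin{equation}\label{eq:moment}
\int_0^1F(u)\sqrt u\,du\leq\frac8{3\sqrt M}.
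\end{equation}
Since $\sum_{x\in\Lambda_N}e_k(u_x)=0$ for $1\leq k<M$, the weights
$q_j(x)=F(|u_x-j|)/n$ form a probability distribution on $\Lambda_N$, and
$q_j\leq M/n$. Using $e_k(1)e_k(u)=e_k(0)e_k(1-u)$, we can write the boundary
averages of the configuration and of the solution as
\begin{align*}
A_j(\eta)&:=\sum_{x\in\Lambda_N}q_j(x)\eta(x)=\sum_{k<M}w_ke_k(j)Y_k(\eta),\\
B_j(t)&:=\int_0^1F(|u-j|)\rho_t(u)\,du=\sum_{k<M}w_ke_k(j)y_k(t).
\end{align*}
Note that $A_j\in[0,1]$. By \eqref{eq:sobolev} and \eqref{eq:moment}, for almost
every $t$,
\begin{equation}\label{eq:B}
|B_j(t)|\leq2\|\rho_t\|_{\mathcal H^1},\qquad
|B_j(t)-\rho_t(j)|\leq\frac3{\sqrt M}\|\rho_t\|_{\mathcal H^1}.
\end{equation}

\subsection{Replacement at a fixed time}

We measure how far a probability measure $\mu$ on $\Omega_N$ is from being
exchangeable by
\[
\mathcal E(\mu)=N\sum_{x=1}^{N-2}
\Big(\sum_{\eta\in\Omega_N}\big|\mu(\eta^{x,x+1})-\mu(\eta)\big|\Big)^2.
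\]
The next two lemmas are proved in Appendix~\ref{app:replacement}. The second one
does not involve the dynamics.

\begin{lem}\label{lem:entropy}
For every initial law and every $T>0$,
\[
\int_0^T\mathcal E(\mu^N_t)\,dt\leq C(1+\kappa_NT).
\]
In particular, $\mathcal E(\mu)\leq C\kappa_N$ if $\mu$ is stationary.
\end{lem}

\begin{lem}\label{lem:replacement}
Let $N$ be large enough, depending only on $M$ and $K$. Then for every probability
measure $\mu$ on $\Omega_N$, every $b\in\mathbb R$ and $j=0,1$,
\[
\Big|E_\mu\big[(A_j-b)\big(h_j-D_j(A_j)\big)\big]\Big|
\leq C(1+|b|)\bigg(\frac MN+\sqrt{\frac{\mathcal E(\mu)}M}\bigg).
\]
\end{lem}

\subsection{Comparison with the solution}

Put $z_k=Y_k(\eta)-y_k(t)$, so that $A_j-B_j=\sum_{k<M}w_ke_k(j)z_k$, and let
\[
\Phi_t=\sum_{k<M}w_kz_k^2,\qquad
\Psi_t=\sum_{k<M}w_k\lambda_kz_k^2,\qquad
\varphi(t)=E_{\mu^N_t}[\Phi_t].
\]

\begin{prop}\label{prop:key}
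Fix $M$. For $N$ large, for any initial law, and for almost every $t\in[0,T]$,
\begin{multline*}
\frac12\varphi'(t)\leq
E_{\mu^N_t}\Big[-\Psi_t
+\kappa\sum_{j=0,1}(A_j-B_j)\big(D_j(A_j)-D_j(B_j)\big)\Big]\\
+\frac C{\sqrt M}\Big(1+\|\rho_t\|_{\mathcal H^1}^2+\mathcal E(\mu^N_t)\Big)+o_N(1).
\end{multline*}
\end{prop}

\begin{proof}
The state space is finite, so $\varphi$ is absolutely continuous and
$\varphi'=E_{\mu^N_t}[(\partial_t+N^2\mathcal L_N)\Phi_t]$. Each $z_k$ is bounded,
uniformly in $N$, $\eta$ and $t\leq T$. Hence \eqref{eq:ode}, \eqref{eq:drift} and
\eqref{eq:noise} give
\[
\frac12\varphi'(t)=E_{\mu^N_t}\Big[-\Psi_t
+\kappa\sum_{j=0,1}(A_j-B_j)\big(h_j-D_j(\rho_t(j))\big)\Big]+o_N(1).
\]
Write
\[
h_j-D_j(\rho_t(j))=\big[h_j-D_j(A_j)\big]+\big[D_j(A_j)-D_j(B_j)\big]
+\big[D_j(B_j)-D_j(\rho_t(j))\big].
\]
The second bracket is the one kept in the statement. For the first, we apply
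Lemma~\ref{lem:replacement} with the deterministic number $b=B_j(t)$. By
\eqref{eq:B}, once $N\geq M^{3/2}$, its contribution is at most
\[
CM^{-1/2}\big(1+\|\rho_t\|_{\mathcal H^1}\big)
\Big(1+\sqrt{\mathcal E(\mu^N_t)}\Big).
\]
By \eqref{eq:B} again, the third bracket contributes at most
$CM^{-1/2}(1+\|\rho_t\|_{\mathcal H^1})\|\rho_t\|_{\mathcal H^1}$. Both bounds are
of the stated form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hydro}]
The Cauchy--Schwarz inequality gives the trace inequality
\[
(A_j-B_j)^2\leq\sum_{k<M}\frac{w_ke_k(j)^2}{a+\lambda_k}\,
\sum_{k<M}w_k(a+\lambda_k)z_k^2\leq S\,(a\Phi_t+\Psi_t).
\]
Since $D_j$ is $\ell$-Lipschitz and $2\ell S<1$, the expression inside the
expectation in Proposition~\ref{prop:key} is at most $a\Phi_t$. Gronwall's
inequality then yields
\[
\sup_{t\leq T}\varphi(t)\leq e^{2aT}\Big\{\varphi(0)
+\frac C{\sqrt M}\int_0^T
\big(1+\|\rho_t\|_{\mathcal H^1}^2+\mathcal E(\mu^N_t)\big)dt+o_N(1)\Big\}.
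\]
By Lemma~\ref{lem:entropy}, the integral is bounded independently of $M$ and $N$.
Moreover $\varphi(0)\to0$ as $N\to\infty$, because $(\mu_N)$ is associated with
$f_0$ and the $z_k$ are bounded. For a given $k$ we have $z_k^2\leq2\Phi_t$ as soon
as $M>2k$. Letting $N\to\infty$ and then $M\to\infty$, we obtain
\begin{equation}\label{eq:modes}
\lim_{N\to\infty}\ \sup_{t\leq T}\ E_{\mu^N_t}\big[(Y_k-y_k(t))^2\big]=0
\qquad\text{for every }k\geq0.
\end{equation}
This is the convergence in the theorem for $G=e_k$. It extends to every continuous
$G$, since the span of the $e_k$ is dense in $C([0,1])$, $\pi^N_t$ has mass at most
one, and $\rho_t$ is integrable.

Finally, for continuous $G\geq0$ we have
$0\leq\langle\pi^N_t,G\rangle\leq\frac1n\sum_xG(x/N)$. In the limit,
$0\leq\langle\rho_t,G\rangle\leq\langle1,G\rangle$. Hence $0\leq\rho_t\leq1$ almost
everywhere, for every $t$.
\end{proof}

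\section{Fick's law}\label{sec:fick}

We prove Theorem~\ref{thm:fick}. All limits of random variables are in
probability. Put $Q_j=\kappa\int_0^tD_j(\rho_s(j))\,ds$. By \eqref{eq:noise}, the
Dynkin martingale of $Y_k$ has variance $O(1/N)$. So \eqref{eq:drift} gives
\[
\sum_{j=0,1}e_k(j)\,\kappa\int_0^th_j(\eta_s)\,ds
-\Big\{Y_k(\eta_t)-Y_k(\eta_0)+\lambda_k\int_0^tY_k(\eta_s)\,ds\Big\}\to0.
\]
By \eqref{eq:modes} and \eqref{eq:ode}, the term in braces converges to
$\sum_je_k(j)Q_j$. The matrix $(e_k(j))_{k,j\in\{0,1\}}$ is invertible, so
$\kappa\int_0^th_j(\eta_s)\,ds\to Q_j$ for $j=0,1$.

Next,
\[
\frac1N\sum_{x\in I_j}K^N_t(x)-\kappa_N\int_0^th_j(\eta_s)\,ds
\]
is a centred martingale whose jumps have size $1/N$ and occur at rate $O(N)$. Its
variance is therefore $O(1/N)$. The expected number of flips up to time $t$ is
$O(N)$, so for $x\in I_j$ we may replace $f(x/N)$ by $f(j)$ in
$\langle K^N_t,f\rangle$. This proves that
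$\langle K^N_t,f\rangle\to\sum_jf(j)Q_j$.

For the bulk current, counting the particles in $\{1,\dots,x\}$ gives
\[
J^N_t(x)=\sum_{y=1}^x\big\{K^N_t(y)-\eta_t(y)+\eta_0(y)\big\}.
\]
Let $G(u)=\int_u^1f(v)\,dv$, so that
$\frac1N\sum_{x=y}^{N-2}f(x/N)=G(y/N)+O(1/N)$ uniformly in $y$. Exchanging the
order of summation, we see that $\langle J^N_t,f\rangle$ differs from
$\langle K^N_t,G\rangle-\langle\pi^N_t-\pi^N_0,G\rangle$ by a term of mean absolute
value $O(1/N)$. By \eqref{eq:weak}, its limit is
\[
\sum_{j=0,1}G(j)Q_j-\langle\rho_t-f_0,G\rangle
=\int_0^t\langle\partial_u\rho_s,\partial_uG\rangle\,ds
=-\int_0^t\langle\partial_u\rho_s,f\rangle\,ds.
\]
This proves Theorem~\ref{thm:fick}.

\section{Hydrostatic limit}\label{sec:static}

We prove Theorem~\ref{thm:static}. With $\alpha_{K+1}=\gamma_{K+1}=0$, a summation
by parts gives
\[
D_{\alpha,\gamma}(r)=\sum_{i=1}^K(\alpha_i-\alpha_{i+1})(1-r^i)
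-\sum_{i=1}^K(\gamma_i-\gamma_{i+1})\big(1-(1-r)^i\big),\qquad r\in[0,1].
\]
Under \eqref{H0}, both $D_0$ and $D_1$ are thus non-increasing. In both cases of
the theorem, $D_0+D_1=D_{\alpha+\beta,\gamma+\delta}$ is a non-increasing
polynomial on $[0,1]$, positive at $0$ and negative at $1$. It is therefore
strictly decreasing there, with a unique zero $m^*$.

\subsection{Stationary profiles}

For $\theta>1$, we take the stationary solution $\rho^*\equiv m^*$.

For $\theta=1$, the continuous function $r\mapsto D_0(r)+D_1(r-D_0(r))$ equals
$\alpha_1+\beta_1>0$ at $0$ and $-\gamma_1-\delta_1<0$ at $1$. Let $r_0\in(0,1)$ be
one of its zeros and put $r_1=r_0-D_0(r_0)$. Then
\[
r_1-r_0=-D_0(r_0)=D_1(r_1).
\]
If $r_1>1$, this would give $0<r_1-r_0=-\delta_1$. If $r_1<0$, it would give
$0>r_1-r_0=\beta_1$. So $r_1\in[0,1]$, and $\rho^*(u)=(1-u)r_0+ur_1$ is a
stationary solution. The argument below shows that $(\mu^{ss}_N)$ is associated
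with any stationary solution, which also proves uniqueness.

\subsection{Concentration of the stationary measure}

Apply Proposition~\ref{prop:key} with $\rho_t\equiv\rho^*$ and
$\mu^N_t\equiv\mu^{ss}_N$. Then $\varphi'=0$, and $\mathcal E(\mu^{ss}_N)\leq C$ by
Lemma~\ref{lem:entropy}. Writing $R_j=-(A_j-B_j)(D_j(A_j)-D_j(B_j))$, we get
\begin{equation}\label{eq:static}
\limsup_{N\to\infty}E_{\mu^{ss}_N}\big[\Psi+\kappa R_0+\kappa R_1\big]
\leq\frac{C^*}{\sqrt M},
\end{equation}
where $C^*$ does not depend on $M$. The three terms inside the expectation are
non-negative. Since $M$ is arbitrary, $z_k\to0$ in mean square for every $k\geq1$.
It remains to show that $z_0\to0$ in probability. The theorem then follows by
density, as in Section~\ref{sec:hydro}.

Suppose that $\theta=1$. At least one of the polynomials $D_j$ is non-constant,
hence strictly decreasing on $[0,1]$. Fix such a $j$ and let $\varepsilon>0$. Since
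$A_j,B_j\in[0,1]$, compactness gives $c_\varepsilon>0$, independent of $M$ and $N$,
such that $R_j\geq c_\varepsilon$ whenever $|A_j-B_j|\geq\varepsilon$. By the
Cauchy--Schwarz inequality,
\[
(A_j-B_j-z_0)^2\leq\Psi\sum_{k\geq1}\frac2{\lambda_k}\leq\Psi.
\]
So \eqref{eq:static} and Markov's inequality give
\[
\limsup_{N\to\infty}\mu^{ss}_N\big(|z_0|\geq2\varepsilon\big)
\leq\big(c_\varepsilon^{-1}+\varepsilon^{-2}\big)\frac{C^*}{\sqrt M},
\]
and we let $M\to\infty$.

Suppose that $\theta>1$. As in \cite{Tsu,EGN}, we look at the total mass $m=Y_0$,
for which $z_0=m-m^*$. Only flips change it, so
\[
N^2\mathcal L_N(m-m^*)^2=\kappa_N\big\{2(m-m^*)(h_0+h_1)+O(1/N)\big\}.
\]
The left-hand side has mean zero under $\mu^{ss}_N$, and we divide by $\kappa_N$.
We then use Lemma~\ref{lem:replacement} with $M=1$, for which $A_0=A_1=m$. Since
$\mathcal E(\mu^{ss}_N)\leq C\kappa_N\to0$, we find
\[
E_{\mu^{ss}_N}\big[(m-m^*)(D_0+D_1)(m)\big]\to0.
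\]
The function $r\mapsto(r-m^*)(D_0+D_1)(r)$ is continuous on $[0,1]$ and negative
away from $m^*$. Hence $m\to m^*$ in probability, and Theorem~\ref{thm:static} is
proved.

\appendix

\section{Replacement lemma}\label{app:replacement}

\subsection{Entropy production}

We use Pinsker's inequality: if $p$ and $p'$ are positive probability vectors on a
finite set, then $\sum p\log(p/p')\geq\frac12\big(\sum|p-p'|\big)^2$.

\begin{proof}[Proof of Lemma~\ref{lem:entropy}]
Write $\mu_t=\mu^N_t$. The integral to be bounded is continuous in the initial law,
so we may assume that $\mu_0$ charges every configuration. Then so does $\mu_t$.
The function $H(t)=\sum_\eta\mu_t(\eta)\log\mu_t(\eta)$ takes values in
$[-N\log2,0]$, and $H'(t)=E_{\mu_t}[N^2\mathcal L_N\log\mu_t]$. Explicitly,
\[
H'(t)=-N^2\sum_{x=1}^{N-2}\sum_\eta\mu_t(\eta)
\log\frac{\mu_t(\eta)}{\mu_t(\eta^{x,x+1})}
+N\kappa_N\sum_{x\in I_0\cup I_1}\sum_\eta c_x(\eta)\mu_t(\eta)
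\log\frac{\mu_t(\eta^x)}{\mu_t(\eta)}.
\]
Apply Pinsker's inequality to the first term and $\log r\leq r$ to the second. This
gives
\[
H'(t)\leq-\frac N2\,\mathcal E(\mu_t)+CN\kappa_N.
\]
Integrating over $[0,T]$ proves the first claim. For a stationary measure, divide
that bound by $T$ and let $T\to\infty$.
\end{proof}

\subsection{Sampling the boundary sites}

\begin{proof}[Proof of Lemma~\ref{lem:replacement}]
The reflection $x\mapsto N-x$ preserves $\mathcal E$ and exchanges $q_0$ and $q_1$,
so it is enough to treat $j=0$. For a permutation $\sigma$ of $\Lambda_N$, let
\[
d(\sigma)=\sum_\eta|\mu(\eta\circ\sigma)-\mu(\eta)|.
\]
The triangle inequality gives $d(\sigma\tau)\leq d(\sigma)+d(\tau)$. For $i<y$, the
transposition $(i,y)$ is a product of the transpositions $(x,x+1)$ with
$i\leq x<y$, each used at most twice. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:path}
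d\big((i,y)\big)\leq2\sum_{x<y}d\big((x,x+1)\big)
\leq2\sqrt{\frac yN\,\mathcal E(\mu)}.
\end{equation}

Let $X_1,\dots,X_K$ be independent sites with law $q_0$, and let $\mathbf E$ denote
expectation over them. For fixed $\eta$, the variables $\eta(X_i)$ are independent
and Bernoulli with parameter $A_0(\eta)$. Regarding $h_0$ as a function of its $K$
variables, the definition of $D_0$ gives
\begin{equation}\label{eq:sample}
D_0(A_0(\eta))=\mathbf E\big[h_0(\eta(X_1),\dots,\eta(X_K))\big].
\end{equation}
Let $\mathcal G$ be the event that the $2K$ sites $1,\dots,K,X_1,\dots,X_K$ are
distinct. On $\mathcal G$, let $\sigma$ be the involution $(1,X_1)\cdots(K,X_K)$, so
that
\[
h_0(\eta(X_1),\dots,\eta(X_K))=h_0(\eta\circ\sigma).
\]
Since $q_0\leq M/n$, the complement of $\mathcal G$ has probability at most $CM/N$,
and on $\mathcal G$ we have $|A_0(\eta\circ\sigma)-A_0(\eta)|\leq CM/N$.

Put $g=(A_0-b)h_0$, so that $\|g\|_\infty\leq C(1+|b|)$. By \eqref{eq:sample} and
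the two bounds just stated, for every $\eta$,
\[
\Big|(A_0-b)\big(h_0-D_0(A_0)\big)(\eta)
-\mathbf E\big[\mathbf 1_{\mathcal G}\{g(\eta)-g(\eta\circ\sigma)\}\big]\Big|
\leq C(1+|b|)\frac MN.
\]
Now integrate with respect to $\mu$. On $\mathcal G$, a change of variables and
\eqref{eq:path} give
\[
\big|E_\mu[g(\eta)-g(\eta\circ\sigma)]\big|\leq\|g\|_\infty\,d(\sigma)
\leq C(1+|b|)\sqrt{\mathcal E(\mu)}\,\sum_{i=1}^K\sqrt{X_i/N}.
\]
Finally, $\mathbf E\sqrt{X_i/N}=\frac1n\sum_xF(u_x)\sqrt{x/N}$ converges, as
$N\to\infty$, to the integral in \eqref{eq:moment}. It is therefore at most
$3/\sqrt M$ for $N$ large, which completes the proof.
\end{proof}

\section{Existence and uniqueness of weak solutions}\label{app:pde}

\begin{proof}[Proof of Lemma~\ref{lem:pde}]
A map $\rho:[0,T]\to L^2$ that belongs to $L^2(0,T;\mathcal H^1)$ is a weak
solution if and only if its coefficients are absolutely continuous and satisfy
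\eqref{eq:ode}. We have already seen one implication. Conversely, \eqref{eq:ode}
and the product rule give \eqref{eq:weak} for the partial sums of the cosine series
of any $G\in C^{1,2}$. For each $s$, these sums converge to $G_s$ in
$\mathcal H^1$ and their time derivatives converge to $\partial_sG_s$ in $L^2$, with
norms bounded by those of the limits. Dominated convergence gives \eqref{eq:weak}
for $G$.

We first solve \eqref{eq:ode} with prescribed fluxes
$b=(b_0,b_1)\in L^2(0,T)^2$. Set
\[
y^b_k(t)=e^{-\lambda_kt}\langle f_0,e_k\rangle
+\int_0^te^{-\lambda_k(t-s)}\sum_{j=0,1}e_k(j)b_j(s)\,ds,\qquad
\rho^b_t=\sum_{k\geq0}y^b_k(t)e_k.
\]
For $k\geq1$, the Cauchy--Schwarz inequality and Young's convolution inequality give
\[
\sup_{t\leq T}|y^b_k(t)|\leq|\langle f_0,e_k\rangle|+\frac{C_b}{\sqrt{\lambda_k}},
\qquad
\sqrt{\lambda_k}\,\|y^b_k\|_{L^2(0,T)}
\leq|\langle f_0,e_k\rangle|+\frac{C_b}{\sqrt{\lambda_k}},
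\]
with $C_b$ independent of $k$. The right-hand side is square summable. Hence
$\rho^b_t\in L^2$ for every $t$, and $\rho^b\in L^2(0,T;\mathcal H^1)$. In
particular, $\rho^b_t(j)=\sum_ke_k(j)y^b_k(t)$ for almost every $t$.

It follows that the weak solutions are exactly the functions $\rho^b$ for which $b$
is a fixed point of the map
\[
\Theta:L^2(0,T)^2\to L^2(0,T)^2,\qquad
(\Theta b)_j(t)=\kappa D_j(\rho^b_t(j)).
\]
With $a$ as in \eqref{eq:a}, equip this space with the equivalent norm
$\|b\|_a=\sum_j\|e^{-at}b_j\|_{L^2(0,T)}$. By Young's inequality,
\[
\big\|e^{-at}(y^b_k-y^{\tilde b}_k)\big\|_{L^2(0,T)}
\leq\frac{\sqrt2}{a+\lambda_k}\,\|b-\tilde b\|_a.
\]
Multiplying by $|e_k(j)|\leq\sqrt2$ and summing over $k$ and $j$, we obtain
\[
\|\Theta b-\Theta\tilde b\|_a\leq2\ell S\,\|b-\tilde b\|_a.
\]
Since $2\ell S<1$, the map $\Theta$ is a contraction and has exactly one fixed
point.
\end{proof}

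\end{document}
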